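# A short proof that the weak rainbow saturation limit exists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Ma and Xie proved that $\operatorname{rwsat}(n,H)/n$ converges for every graph $H$ with at least one edge. We give a one-page proof from the definition. The key observation is that a weakly rainbow saturated graph remains so when we duplicate a set of vertices lying outside the closed neighbourhood of an independent set of size $|V(H)|-2$.

## 1. Introduction

Fix a graph $H$ with $h$ vertices and at least one edge. It may be disconnected and may have isolated vertices. An edge-coloured graph is *rainbow* if its edges have distinct colours.

An edge-coloured graph $G$ is *weakly $H$-rainbow saturated* if its non-edges have an ordering $e_1,\dots,e_t$ with the following property. However $e_1,\dots,e_t$ are given pairwise distinct colours from $\mathbb N$, each $e_i$ lies in a rainbow copy of $H$ in $G+\{e_1,\dots,e_i\}$. For brevity we call such a graph, and such an ordering, *good*. The colouring of $G$ itself is arbitrary, and the added edges may reuse colours of $G$. The least number of edges in a good graph on $n$ vertices is denoted by $\operatorname{rwsat}(n,H)$.

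**Theorem 1.** *For every graph $H$ with $h$ vertices and at least one edge, the limit $\lim_{n\to\infty}\operatorname{rwsat}(n,H)/n$ exists. It equals*
$$\inf_{m\ge 8h^2}\ \frac{\operatorname{rwsat}(m,H)}{m-4h^2}.$$

### Previous work

Alon [1] proved that the corresponding limit exists for uncoloured weak saturation. Shapira and Tyomkyn [6] extended this to hypergraphs. Terekhov [7] shortened their proof by placing many copies of an optimal hypergraph on a common set of vertices.

Behague, Johnston, Letzter, Morrison and Ogden [2] introduced $\operatorname{rwsat}$ and asked whether the limit exists. Li, Ma and Xie [5, Theorem 1.2] answered this question. Theirs is the only earlier proof I know of, and it is the one cited in the recent paper of Bo, Lian and Liu [3].

The proof in [5] recolours two optimal graphs to make them rainbow and joins them by a bounded number of edges. It then splits each graph into four classes and adds the missing cross edges in six steps. Besides the recolouring lemma, it uses the linear bound on rainbow saturation numbers from [2], Turán's theorem, a bipartite extremal lemma, a rainbow embedding lemma and a version of Fekete's lemma.

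### What is new

The existence of the limit is the theorem of [5]. The contribution here is the proof, which uses none of the tools just listed and no other outside result. The formula for the limit is a by-product.

As in the uncoloured argument of [7], we overlap copies of one optimal graph. The difficulty in the rainbow setting is that an added edge may have the same colour as an original edge. The new idea is to make the copies *agree on the closed neighbourhood of an independent set*. Each missing edge between two copies then completes a $K_h$ consisting entirely of added edges, and such a clique is rainbow by definition. No joining edges are needed, and there are no colour conflicts between copies to analyse.

This also bypasses two delicate points in the arXiv version of [5]. First, Claims 3.1 and 3.4 there choose part of the ordering using the colours of earlier added edges. Our ordering is fixed before the colours, as the definition requires. Second, we never assume that an optimal graph is rainbow, so we do not need Lemma 2.4 of [5].

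Section 2 is the complete proof of Theorem 1. Section 3, which is not needed for it, reproves the bounds on the limit given in [5].

## 2. Proof of Theorem 1

Write $f(n)=\operatorname{rwsat}(n,H)$. For a vertex set $A$, let $N[A]$ consist of $A$ and all neighbours of its vertices. Every edge of $K_h$ lies in a copy of $H$, so an edge that completes a rainbow $K_h$ lies in a rainbow copy of $H$.

We start with a crude linear bound. For cliques, a bound of this form is due to Chakraborti, Hendrey, Lund and Tompkins [4].

**Lemma 2.** *For all $n\ge h$ we have $f(n)<hn$.*

*Proof.* Fix a set $Q$ of $h-1$ vertices. Let the edges of $G$ be all pairs meeting $Q$, with distinct colours. There are fewer than $hn$ of them. Add a non-edge $xy$ in any colour. At most one edge of $G$ has this colour, so for some $q\in Q$ the colour does not appear in $G-q$. Then $xy$ completes a rainbow $K_h$ on $(Q\setminus\{q\})\cup\{x,y\}$. Hence every ordering is good. ∎

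To *duplicate* a set $U$ of vertices in an edge-coloured graph, add a set $U'=\{u':u\in U\}$ of new vertices. Then, for each edge meeting $U$, add the edge obtained from it by replacing every end $u\in U$ with $u'$, and give it the same colour. There are no edges between $U$ and $U'$.

**Lemma 3.** *Let $G$ be good, let $A$ be an independent set of $h-2$ vertices, and let $U\subseteq V(G)\setminus N[A]$. Then the graph $G'$ obtained by duplicating $U$ is good.*

*Proof.* The sets $V=V(G)$ and $V'=(V\setminus U)\cup U'$ both induce coloured copies of $G$ in $G'$. Fix a good ordering for each copy. Add the non-edges of $G'$ in three stages:

1. those inside $V$, following the good ordering for $V$;
2. those inside $V'$, following the good ordering for $V'$ and skipping any already added;
3. the pairs between $U$ and $U'$, in any order.

This lists every non-edge exactly once. Now give the non-edges arbitrary pairwise distinct colours.

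When an edge is added in stage 1 or 2, all its predecessors in the relevant good ordering are present. It therefore lies in a rainbow copy of $H$.

Suppose $xy$ is added in stage 3, with $x\in U$ and $y\in U'$. Neither $x$ nor $y$ has a neighbour in $A$ in $G'$, so $A\cup\{x,y\}$ is an independent set of size $h$ in $G'$. Each of its pairs other than $xy$ lies inside $V$ or inside $V'$, and so has already been added. Thus $xy$ completes a $K_h$ made entirely of added edges, which is rainbow. ∎

*Proof of Theorem 1.* Fix $m\ge 8h^2$ and a good graph $G$ with $m$ vertices and $f(m)$ edges. By Lemma 2 its degree sum is less than $2hm$, so more than $m/2\ge 4h^2$ vertices have degree less than $4h$. Greedily choose an independent set $A$ of $h-2$ such vertices. This is possible because each choice rules out at most $4h$ vertices. Since $|N[A]|\le 4h^2$, we can fix a set $U$ of exactly $d=m-4h^2$ vertices outside $N[A]$.

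Given $n\ge m$, write $n=m+kd+r$ with $k\ge0$ and $0\le r<d$. Duplicate the set $U$ a total of $k$ times, and then duplicate an $r$-element subset of $U$. No step creates an edge meeting $A$, so Lemma 3 applies every time, and the result is a good graph on $n$ vertices. Duplicating $U$ creates no edge meeting $U$, so each of the $k+1$ steps copies only edges of the original graph $G$. Therefore
$$f(n)\le (k+2)f(m)\le\Big(\frac{n}{m-4h^2}+2\Big)f(m).$$
Divide by $n$ and let $n\to\infty$. As $m\ge 8h^2$ was arbitrary,
$$\limsup_{n\to\infty}\frac{f(n)}{n}\ \le\ \inf_{m\ge 8h^2}\frac{f(m)}{m-4h^2}\ \le\ \liminf_{m\to\infty}\frac{f(m)}{m-4h^2}\ =\ \liminf_{m\to\infty}\frac{f(m)}{m}.$$
Hence equality holds throughout, and the common value is finite. ∎

## 3. The bounds on the limit

Li, Ma and Xie also showed that the limit is zero exactly when $H$ has a pendant edge. We include a proof for completeness. The lower bound argument is theirs. For the upper bound we add an independent set to their construction, which removes the need for their embedding lemma.

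**Proposition 4** ([5, Theorem 1.3]). *Let $\delta$ be the least positive degree in $H$, and let $L=\lim_{n\to\infty} f(n)/n$. If $\delta=1$, then $L=0$. If $\delta\ge2$, then $\delta/2\le L\le\delta$.*

*Proof.* Let $n\ge 2h$.

*Lower bound.* Suppose that $\delta\ge2$ and that a good graph on $n$ vertices has a vertex $v$ of degree less than $\delta$. Consider the first edge added at $v$, and give it a colour already present at $v$ if there is one. The edges at $v$ now carry fewer than $\delta$ colours, so the added edge lies in no rainbow copy of $H$. This is a contradiction, and hence $f(n)\ge\delta n/2$.

*Upper bound.* Partition $n$ vertices into sets $Q,A,R$ with $|Q|=h$ and $|A|=h-2$. Choose $D\subseteq Q$ with $D=\emptyset$ if $\delta=1$ and $|D|=\delta$ otherwise. Let $G$ have all edges inside $Q$, all edges between $Q$ and $A$, and all edges between $D$ and $R$, with distinct colours. It has $|D|n+O_H(1)$ edges, so it suffices to show that $G$ is good.

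First add, in any order, the non-edges $xy$ with $x\in Q\cup A$. For each such pair, $Q\cup\{x\}$ is a clique of $G$ not containing $y$. Also $y$ is adjacent in $G$ to all of $D$, so $x\notin D$. At most one edge of $G$ has the colour of $xy$. If there is one, discard an end of it other than $x$ and $y$. At least $h-1$ vertices of the clique remain, including $x$ and at least $\delta-1$ vertices of $D$. Map a vertex of $H$ of degree $\delta$ to $y$, its neighbours to $x$ and $\delta-1$ remaining vertices of $D$, and all other vertices of $H$ into the rest of the remaining clique. This gives a rainbow copy of $H$ containing $xy$.

Then add the pairs inside $R$, in any order. Since $A\cup R$ is independent in $G$, each such pair completes, together with $A$, a $K_h$ made entirely of added edges. This clique is rainbow, so $G$ is good. ∎
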